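\documentclass[fleqn,12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}
\newcommand{\ci}{\chi'_{int}}

\title{The number of colors in one-sided interval edge-colorings of bipartite graphs and multigraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A proper edge-coloring of a bipartite multigraph with parts $X$ and $Y$ is an $X$-interval coloring if every vertex of $X$ receives consecutive colors. In 2016 Casselgren and Toft asked whether the number of colors needed is bounded by a polynomial in the maximum degree $\Delta$. In 2021 Casselgren gave a bound of degree three for graphs and of degree four for multigraphs, and asked for a quadratic bound for graphs. We prove that $O(\Delta)$ colors suffice for every bipartite graph. If the minimum degree in $X$ tends to infinity, then $(2+o(1))\Delta$ colors suffice, and the constant $2$ is best possible. We also show that no linear bound holds for multigraphs. We construct examples which contain the parachute multigraphs of Petrosyan and Khachatrian and need $\Omega(\Delta\log\Delta)$ colors, and we prove that $O(\Delta\log^{2}\Delta)$ colors are always enough.
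\end{abstract}

\section{Introduction}

All graphs and multigraphs below are finite and bipartite, with parts $X$ and $Y$. A multigraph may have parallel edges, and a graph may not. The set of edges joining $x\in X$ to $y\in Y$ is called a \emph{bundle}. Its size is $\mu(xy)$, and $\mu(G)$ is the largest size of a bundle in $G$. We write $d(v)$ for the degree of $v$, and $\Delta(G)$, $\Delta(X)$, $\Delta(Y)$ for the largest degree in $G$, $X$, $Y$. The set $\{a,a+1,\ldots,b\}$ is denoted by $[a,b]$, and $\log$ is taken to base $2$.

For a proper edge-coloring $\alpha$, let $S(v,\alpha)$ be the set of colors that appear at $v$. We call $\alpha$ an \emph{$X$-interval coloring} if $S(x,\alpha)$ is an interval of integers for every $x\in X$. The least $t$ for which $G$ has such a coloring with colors from $[1,t]$ is denoted by $\ci(G,X)$.

These colorings go back to Asratian and Kamalian \cite{AK}. They describe timetables in which one of the two sides never waits. If intervals are required in both parts, then a coloring need not exist, as Sevast'janov \cite{Sev} showed. An $X$-interval coloring always exists, and the question is how many colors it needs. Kamalian \cite{Kam} determined $\ci$ for complete bipartite graphs. Casselgren and Toft \cite{CT} asked whether $\ci(G,X)$ is bounded by a polynomial in $\Delta(G)$, and Casselgren proved that it is.

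\begin{theorem}[\cite{Cas}]
If $G$ is a bipartite graph with maximum degree $\Delta$, then $\ci(G,X)\leq \Delta^{2}(\Delta+1)/2$. For bipartite multigraphs, $\ci(G,X)=O(\Delta^{4})$.
\end{theorem}

He then posed the following problem.

\begin{problem}[\cite{Cas}]\label{prob}
Is $\ci(G,X)\leq C\Delta(G)^{2}$ for an absolute constant $C$ and all bipartite graphs $G$?
\end{problem}

We recall an announced bound of order $\Delta^{2}\log\Delta$ for graphs, although we cannot give a reference for it. We know of no earlier general subquadratic upper bound, and of no superlinear lower bound.

A greedy argument already answers Problem \ref{prob} (Proposition \ref{greedy}), so our aim is the true order of growth. We prove the following.
\begin{itemize}
\item For graphs, $\ci(G,X)\leq C\Delta(G)$ (Theorem \ref{linear}). If all degrees in $X$ are large, then $\ci(G,X)\leq(1+\varepsilon)(\Delta(X)+\Delta(Y))$, which is asymptotically sharp (Theorem \ref{large}).
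\item For multigraphs with maximum degree $\Delta$ and bundles of size at most $\mu$, where $2\leq\mu\leq\Delta$, the largest value of $\ci$ lies between $c\Delta\log\mu$ and $C\Delta\log^{2}\mu$ (Corollary \ref{lower} and Theorem \ref{multi}).
\end{itemize}

Our lower bound for multigraphs has some resemblance to the method of Petrosyan and Khachatrian \cite{PK}, which develops that of \cite{Sev}. There, a vertex of large degree spreads its colors widely, while vertices of small degree keep colors close together, and the two effects are played against each other. Our examples contain their parachute multigraphs, and a conflict between small and large degrees, with no interval condition on $Y$, is repeated in them on logarithmically many scales. The construction depends on vertices of $X$ with large bundles. Theorem \ref{large} shows that the conflict disappears when the bundles are small compared with the degrees in $X$.

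We use the following standard facts.
\begin{description}
\item[F1] (K\"onig) A bipartite multigraph with maximum degree at most $k$ has a proper edge-coloring with $k$ colors.
\item[F2] (de Werra \cite{dW}) For every $j\geq1$, the edges of a bipartite multigraph can be divided into $j$ classes so that each vertex $v$ has $\lfloor d(v)/j\rfloor$ or $\lceil d(v)/j\rceil$ edges in each class.
\item[F3] (Local Lemma, see \cite{AS}) Suppose that each of finitely many events has probability at most $p$ and is mutually independent of all but at most $N-1$ of the others. If $epN\leq1$, then with positive probability none of them occurs.
\item[F4] (Bernstein, Chernoff) Let $Z$ be a sum of independent random variables with values in $[0,B]\subset\mathbb{R}$, and let $\mathbb{E}Z\leq A$. Then $\Pr(Z\geq\mathbb{E}Z+\lambda)\leq\exp(-\lambda^{2}/(3AB))$ for $0\leq\lambda\leq A$, and $\Pr(Z\geq\lambda)\leq(eA/\lambda)^{\lambda/B}$ for $\lambda\geq A$.
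\end{description}
We also note that if $X$ is partitioned into sets $X_{i}$, then the use of disjoint ranges of colors gives
\begin{equation}\label{add}
\ci(G,X)\leq\sum_{i}\ci(G[X_{i}\cup Y],X_{i}).
\end{equation}

\section{One-sided interval colorings of bipartite graphs}

The first two results of this section are proved for multigraphs, since this costs nothing and the second is needed in Section \ref{sec3}.

\subsection{Colorings by shifts}

\begin{proposition}\label{greedy}
If $G$ is a bipartite multigraph, then $\ci(G,X)\leq\Delta(X)\Delta(Y)$.
\end{proposition}
\begin{proof}
We treat the vertices of $X$ one at a time. Let $e_{1},\ldots,e_{d}$ be the edges at the current vertex. We look for $s\geq0$ such that $e_{i}$ can be colored $s+i$ for every $i$. Each $e_{i}$ is adjacent to at most $\Delta(Y)-1$ colored edges, and so it excludes at most $\Delta(Y)-1$ values of $s$. Hence some $s\leq d(\Delta(Y)-1)$ is available, and the largest color used is at most $d\Delta(Y)$.
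\end{proof}

This bound is linear when the degrees in $X$ are bounded. We now turn to large degrees.

\subsection{Colorings by blocks}

Let $G$ be a bipartite multigraph with $\mu=\mu(G)$, and fix an odd integer $M=2m+1\geq5$. Put
\[
w=(10M)^{8}\mu^{2},\qquad W=Mw,\qquad T=\left\lceil\frac{\Delta(Y)}{(M-4)w}\right\rceil .
\]
In the two lemmas below we assume that $d(x)\geq2M^{2}W$ for every $x\in X$.

For $c\geq1$, the set of colors $[(c-1)W+1,cW]$ is called \emph{block} $c$. Each block is divided into $M$ \emph{cells} of $w$ consecutive colors. The $(m+1)$st cell is the \emph{middle} cell, and the other $2m$ cells are \emph{ordinary}.

For $x\in X$, write $d(x)=s_{1}+\cdots+s_{k}$, where $k=k(x)\geq2$ and
\[
s_{1}\in\{w,2w,\ldots,Mw\},\qquad s_{2}=\cdots=s_{k-1}=W,\qquad mw<s_{k}\leq(m+1)w .
\]
To do this, choose $s_{k}\equiv d(x)\pmod w$, and then $s_{1}\equiv d(x)-s_{k}\pmod W$. Note that $w\leq s_{i}\leq W$ for all $i$.

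A \emph{placement} assigns to every $x\in X$ a \emph{start} $t(x)\in[1,T]$ and a partition of the edges at $x$ into \emph{pieces} $E_{1},\ldots,E_{k}$ with $|E_{i}|=s_{i}$. The piece $E_{i}$ \emph{lies} in block $t(x)+i-1$. We allot to $E_{1}$ the last $s_{1}$ colors of its block, to $E_{k}$ the first $s_{k}$ colors of its block, and to each other (\emph{inner}) piece its whole block. The colors allotted to the pieces of $x$ then form an interval of size $d(x)$.

Edges of inner pieces have \emph{weight} $1$, and edges of first and last pieces have weight $M$. The \emph{load} of a pair $(y,c)$, where $y\in Y$, is the total weight of the edges at $y$ that lie in block $c$.

\begin{lemma}\label{color}
If all loads of a placement are at most $(M-2)w$, then $G$ has a proper edge-coloring in which every piece receives exactly the colors allotted to it.
\end{lemma}
\begin{proof}
Blocks can be colored separately, so we fix one. Each vertex of $X$ has at most one piece in it. Suppose that $y\in Y$ has $f(y)$ edges in the inner pieces of this block and $g(y)$ edges in its other pieces. Then $f(y)+Mg(y)\leq(M-2)w$.

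First we use the colors of the middle cell, one at a time. Consider the pieces to which the current color is allotted. An inner piece among them still has at least $2mw$ uncolored edges, and any other one has at least $mw$. Give every uncolored edge of such a piece the value $1/n$, where $n$ is the number of uncolored edges of that piece. The values sum to $1$ on each piece, and at $y$ they sum to at most
\[
\frac{f(y)}{2mw}+\frac{g(y)}{mw}=\frac{f(y)+2g(y)}{(M-1)w}\leq1 .
\]
By Hall's theorem, there is a matching that consists of one uncolored edge from each of these pieces. We give it the current color.

After this, a piece with $j$ allotted ordinary cells has exactly $jw$ uncolored edges. Divide the pieces into at most $M+1$ types: the inner pieces, the last pieces, and, for each $j\in[1,M-1]$, the first pieces with $j$ ordinary cells. Pieces of one type have the same ordinary cells. We apply F2 to each type and distribute its uncolored edges among these cells. Every piece gets exactly $w$ edges in each of its ordinary cells. The number of edges at $y$ in one cell is at most
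\[
\frac{f(y)}{M-1}+g(y)+(M+1)\leq\frac{M-2}{M-1}\,w+M+1\leq w ,
\]
where the term $M+1$ accounts for rounding. By F1, the edges of each ordinary cell can be properly colored with its $w$ colors.
\end{proof}

We find a suitable placement by revealing a random one in stages and applying the Local Lemma at each stage. This scheme follows the packet routing argument of Leighton, Maggs and Rao \cite{LMR}.

\begin{lemma}\label{place}
There is a placement in which all loads are at most $(M-2)w$.
\end{lemma}
\begin{proof}
In a \emph{partial placement}, every vertex $x\in X$ is either loose or fixed. For a \emph{loose} vertex, only an interval $J(x)\subseteq[1,T]$ of possible starts is given. For a \emph{fixed} vertex, the start is given, the sequence of its pieces is cut into \emph{runs} of consecutive pieces, and each run is given its set of edges, of the correct total size. Loose vertices and runs are called \emph{items}. Every edge belongs to exactly one item.

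Let $\Lambda(y,c)$ be the expected load of $(y,c)$ in a uniformly random placement consistent with the partial placement. It is the sum of the contributions of the items.

At the beginning all vertices are loose and $J(x)=[1,T]$. The expected weight of an edge at $x$ is at most $1+2MW/d(x)\leq1+1/M$. Given its piece, the edge lies in block $c$ with probability at most $1/T$. Hence
\begin{equation}\label{init}
\Lambda(y,c)\leq\frac{\Delta(Y)}{T}\left(1+\frac1M\right)\leq(M-3)w .
\end{equation}

We perform one step for each $h=2^{r},2^{r-1},\ldots,1$, where $2^{r}$ is at least $T$ and at least every $k(x)$. Before step $h$, every loose vertex satisfies $k(x)\leq2h$ and $|J(x)|\leq2h$, and every run has at most $2h$ pieces. To \emph{halve} a sequence means to cut it into two consecutive parts whose lengths differ by at most one. In step $h$ we do the following, independently for all items.
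\begin{description}
\item[(a)] A run with more than $h$ pieces is halved, and its edges are divided between the two new runs uniformly at random, in the correct numbers.
\item[(b)] A loose vertex with $k(x)>h$ receives a uniformly random start from $J(x)$ and becomes fixed. The sequence of all its pieces is then halved as in (a).
\item[(c)] For a loose vertex with $k(x)\leq h<|J(x)|$, the interval $J(x)$ is halved and replaced by one of the halves, chosen with probability proportional to its size.
\end{description}
Other items do not change. After the step, the size conditions hold with $h$ in place of $2h$. Moreover, the expectation of the new value of $\Lambda(y,c)$ equals its old value.

We claim that if all values of $\Lambda$ are at most $W$ before step $h$, then the random choices can be made so that no value increases by $\lambda_{h}=wh^{-1/4}/7$ or more.

Consider an edge of an item that changes. In case (c), it afterwards lies in a given block with probability at most $2/h$. In cases (a) and (b), it afterwards belongs to a run with at least $hw/2$ edges, so this probability is at most $2W/(hw)=2M/h$. An item has at most $\mu$ edges at $y$, each of weight at most $M$. Thus the edges of each changing item contribute at most $B=2M^{2}\mu/h$ to the new value of $\Lambda(y,c)$, and different items contribute independently. By F4, the probability that $\Lambda(y,c)$ increases by at least $\lambda_{h}$ is at most
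\[
p=\exp\left(-\frac{\lambda_{h}^{2}}{3WB}\right)=\exp\left(-\frac{w\sqrt h}{294M^{3}\mu}\right)\leq\exp\left(-34\sqrt{hW}\right),
\]
since $\sqrt w=10^{4}M^{4}\mu$.

This event depends only on the items whose contribution to $\Lambda(y,c)$ is positive before the step. An item has at most $2hW$ edges, and they are confined to $4h$ consecutive blocks. So it contributes to at most $8h^{2}W$ pairs. Conversely, an item that contributes to $(y,c)$ contributes at least $1$ to
\[
\sum_{|c'-c|<4h}\Lambda(y,c')\leq8hW ,
\]
and so there are at most $8hW$ such items. We may therefore take $N=64h^{3}W^{2}$ in F3. Since
\[
\ln(eN)\leq6+3\sqrt h+2\sqrt W\leq11\sqrt{hW},
\]
we have $epN\leq1$, and the claim follows.

Finally, $\sum_{h}\lambda_{h}<w/(7(1-2^{-1/4}))<w$. By \eqref{init}, all values of $\Lambda$ stay at most $(M-2)w<W$, and the claim applies in every step. After the step $h=1$, every vertex is fixed and every run is a single piece. So we have a placement, and its loads are the values of $\Lambda$.
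\end{proof}

\begin{theorem}\label{large}
For every $\varepsilon>0$ there is a constant $K=K(\varepsilon)$ with the following property. If $G$ is a bipartite multigraph and $d(x)\geq K\mu(G)^{2}$ for every $x\in X$, then
\[
\ci(G,X)\leq(1+\varepsilon)\left(\Delta(X)+\Delta(Y)\right).
\]
\end{theorem}
\begin{proof}
Choose an odd $M\geq5$ with $M/(M-4)\leq1+\varepsilon$, and let $K=2M^{3}(10M)^{8}$. Then $K\mu^{2}=2M^{2}W$. Lemmas \ref{color} and \ref{place} give an $X$-interval coloring in which every interval begins in one of the first $T$ blocks. Since $W\leq\Delta(X)/(2M^{2})$, its largest color is at most
\[
TW+\Delta(X)\leq\frac{M}{M-4}\Delta(Y)+W+\Delta(X)\leq\frac{M}{M-4}\left(\Delta(X)+\Delta(Y)\right).\qedhere
\]
\end{proof}

Complete bipartite graphs show that this bound is asymptotically sharp (cf.\ \cite{Kam}). Let $|Y|=a$ and $|X|=ka+1$. With fewer than $(k+1)a$ colors, every vertex of $X$ receives one of the colors $a,2a,\ldots,ka$. Each color is used at most $a$ times, so this is impossible. Hence $\ci(G,X)\geq(k+1)a=\Delta(X)+\Delta(Y)-1$, which equals $2\Delta(G)-2$ for $k=1$.

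\begin{theorem}\label{linear}
There is a constant $C$ such that $\ci(G,X)\leq C\Delta(G)$ for every bipartite graph $G$.
\end{theorem}
\begin{proof}
Let $K=K(1)$. The vertices of $X$ of degree less than $K$ need at most $K\Delta(G)$ colors, by Proposition \ref{greedy}. The other vertices need at most $4\Delta(G)$ colors, by Theorem \ref{large}. Now apply \eqref{add}.
\end{proof}

\section{One-sided interval colorings of bipartite multigraphs}\label{sec3}

\subsection{Lower bounds by parachutes}

A parachute multigraph \cite{PK} has a set of middle vertices, each joined by a bundle to one common vertex and by a single edge to another. In \cite{PK}, the interval at the second common vertex keeps the middle vertices close together, while the first one forces them apart.

In our setting both common vertices lie in $Y$, so they impose no interval condition. Instead, we let the second common vertex carry a parachute with much larger bundles. Each of these bundles almost fills a long interval of colors, and the smaller parachute has to stay out of that interval. Geometrically separated scales were used for related purposes by Feige and Scheideler \cite{FS} in job shop scheduling, and by Axenovich et al.\ \cite{Ax} for interval coloring thickness.

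For positive integers $L$ and $n$, we define the multigraph $P_{L,n}$ as follows. Let
\[
Y=\{y_{1},\ldots,y_{L}\},\qquad X=X_{1}\cup\cdots\cup X_{L},\qquad |X_{i}|=n4^{L-i},\qquad d_{i}=2^{L}4^{i},
\]
where the sets $X_{i}$ are disjoint, and for $x\in X_{i}$ let
\[
\mu(xy_{j})=\begin{cases}0,& j<i,\\ d_{i}-2^{L-i}+1,& j=i,\\ 2^{L-j},& j>i.\end{cases}
\]
For $i<L$, the set $X_{i}\cup\{y_{i},y_{L}\}$ induces a parachute. Since $\sum_{j>i}2^{L-j}=2^{L-i}-1$, every vertex of $X_{i}$ has degree $d_{i}$. Also, $|X_{i}|d_{i}=n8^{L}$ and $\mu(P_{L,n})=8^{L}$. Finally,
\[
d(y_{j})\leq n8^{L}+2^{L-j}\sum_{i<j}n4^{L-i}\leq2n8^{L},
\]
and so $\Delta(P_{L,n})\leq2n8^{L}$.

\begin{theorem}\label{par}
For all positive integers $L$ and $n$, $\ci(P_{L,n},X)\geq\frac12Ln8^{L}$.
\end{theorem}
\begin{proof}
Let $\alpha$ be an $X$-interval coloring of $P_{L,n}$. For $u\in X_{j}$, call a color of $S(u,\alpha)$ a \emph{hole} of $u$ if it is not used on the bundle $uy_{j}$. Then $u$ has exactly $2^{L-j}-1$ holes. The \emph{core} of $u$ is obtained from $S(u,\alpha)$ by deleting the $d_{j}/4$ smallest and the $d_{j}/4$ largest colors.

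We show that the cores are pairwise disjoint. Assume that the cores of distinct vertices $v\in X_{i}$ and $u\in X_{j}$ have a common color, where $i\leq j$.

Case 1: $i<j$.

Since $d(v)\leq d_{j}/4$, we have $S(v,\alpha)\subseteq S(u,\alpha)$. The coloring is proper at $y_{j}$, so the $2^{L-j}$ colors of the bundle $vy_{j}$ are all holes of $u$. But $u$ has only $2^{L-j}-1$ holes.

Case 2: $i=j$.

Both intervals extend at least $d_{j}/4$ to each side of the common color, so they share more than $d_{j}/2>2^{L}$ colors. No color is used on both $uy_{j}$ and $vy_{j}$. Hence every shared color is a hole of $u$ or of $v$. But together they have fewer than $2^{L}$ holes.

Both cases are impossible. Therefore the number of colors is at least $\sum_{i}|X_{i}|d_{i}/2=Ln8^{L}/2$.
\end{proof}

\begin{corollary}\label{lower}
For all integers $\Delta\geq\mu\geq1$, there is a bipartite multigraph $G$ with $\Delta(G)=\Delta$, $\mu(G)\leq\mu$ and $\ci(G,X)\geq\frac1{56}\Delta\log\mu$.
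\end{corollary}
\begin{proof}
For $\mu<16$, take the star $K_{1,\Delta}$. Otherwise, let $L\geq1$ be the largest integer with $2\cdot8^{L}\leq\mu$, and let $n=\lfloor\Delta/(2\cdot8^{L})\rfloor\geq1$. Then $\Delta/4\leq n8^{L}\leq\Delta/2$ and $\log\mu<3L+4\leq7L$. Take the disjoint union of $P_{L,n}$ and $K_{1,\Delta}$, and apply Theorem \ref{par}.
\end{proof}

With $\mu=\Delta$, this shows that Theorem \ref{linear} does not extend to multigraphs.

\subsection{Colorings by partitions}

We now show that Corollary \ref{lower} is best possible up to a factor $O(\log\mu)$. The first lemma is the theorem of Beck and Fiala \cite{BF}. We repeat their argument, because we need it with parallel edges.

\begin{lemma}\label{bf}
If $\Delta(X)\leq t$, then for every $j\geq0$ the set $X$ can be partitioned into $2^{j}$ sets so that each $y\in Y$ has at most $d(y)/2^{j}+2t$ edges to each set.
\end{lemma}
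\begin{proof}
By iteration, it is enough to find two sets for which the bound is $d(y)/2+t$. Start with $z_{x}=1/2$ for all $x\in X$. Call $x$ undecided if $0<z_{x}<1$, and call $y$ tight if it has more than $t$ edges to undecided vertices. As long as undecided vertices exist, they outnumber the tight ones. So we can change the undecided values, keeping $\sum_{x}\mu(xy)z_{x}$ constant for every tight $y$, until one more value reaches $0$ or $1$. Once $y$ is not tight, its sum changes by at most $t$ in total. The final values define the partition.
\end{proof}

\begin{lemma}\label{scale}
Let $D$ be a positive integer, and let $G$ be a bipartite multigraph with $D\leq d(x)\leq1.05D$ for every $x\in X$. Then $\ci(G,X)=O(\Delta(G)\log(2D))$.
\end{lemma}
\begin{proof}
By Lemma \ref{bf}, $X$ can be partitioned into at most $2\Delta(G)/D$ sets so that each $y$ has at most $4D$ edges to each set. By \eqref{add}, we may thus assume that $\Delta(Y)\leq4D$. It then suffices to partition $X$ into $O(\log(2D))$ classes, each of which needs at most $1.05D$ colors.

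Call $x$ \emph{heavy} if it has a bundle of size at least $d(x)-D/10$, and \emph{light} otherwise. We treat the two kinds separately.

\medskip
Case 1: all vertices of $X$ are light.

Every bundle has size less than $0.95D$. Let $R=200\lceil\log(2D)\rceil$. A nonempty bundle is \emph{large} if its size exceeds $D/200$, \emph{small} if its size is at most $D/R$, and \emph{medium} otherwise. We construct one partition of $X$ for each of these three kinds.

A vertex of $X$ has at most $210$ large bundles, and a vertex of $Y$ has at most $800$. So a greedy coloring of $X$ gives $O(1)$ classes such that each $y$ has at most one large bundle to each class.

Next, consider only the bundles whose sizes lie between $a$ and $b$. Put each $x$ independently and uniformly into one of $q\geq1000$ classes. Call $y$ bad if these bundles contain more than $D/40$ edges from $y$ to some class. By F4, this has probability at most $p=q(500/q)^{D/(40b)}$. The event depends on at most $4D/a$ vertices of $X$, and each of them affects at most $1.05D/a$ events. So we may take $N=5D^{2}/a^{2}$ in F3.

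For medium bundles, we take $a=D/R$, $b=D/200$ and $q=1000R$, which gives $epN\leq425/R^{2}<1$. Small bundles exist only if $D\geq200$. For them we take $a=1$, $b=D/R$ and $q=1000$, which gives $epN\leq425/D^{3}<1$. In both cases there is a partition with no bad vertex.

The common refinement of the three partitions has $O(\log(2D))$ classes. Each $y$ has at most $0.95D+2D/40=D$ edges to each class. Consider one class. While the largest degree $d$ in $X$ exceeds $D$, Hall's theorem gives a matching that covers exactly the vertices of $X$ of degree $d$. We color it $d$ and remove it. We color the remaining edges with $1,\ldots,D$ by F1. Every $x$ receives the colors $[1,d(x)]$.

\medskip
Case 2: all vertices of $X$ are heavy.

Let $xy(x)$ be the largest bundle at $x$. Its size is at least $0.9D$. The other edges at $x$ are its \emph{side edges}, and their number is $\tau(x)\leq D/10$. A vertex of $Y$ equals $y(x)$ for at most four vertices $x$. We split $X$ into four sets on each of which $x\mapsto y(x)$ is injective, and then apply Lemma \ref{bf} with $j=3$ to the side edges. So, at the cost of a factor $32$, we may assume that the vertices $y(x)$ are distinct and that each $y\in Y$ meets at most $D$ side edges.

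For distinct $x,z\in X$, let $\omega(x,z)$ be the number of edges joining $x$ to $y(z)$. Put $\omega(x,x)=0$ and $u(x)=\tau(x)+1/2$. Then
\[
\tfrac12\leq u(x)\leq D,\qquad\sum_{z}\omega(x,z)\leq u(x),\qquad\sum_{x}\omega(x,z)\leq D .
\]
Consider the linear system
\[
\psi(z)=1+\frac13\sum_{x}\frac{\omega(x,z)}{u(x)}\psi(x)+\frac1{3D}\sum_{x}\omega(z,x)\psi(x),\qquad z\in X .
\]
It has the form $\psi=\mathbf 1+A\psi$, where $A$ is nonnegative and has column sums at most $2/3$. Hence $\psi=\sum_{i\geq0}A^{i}\mathbf 1$ is a positive solution. Put $\varphi(x)=\psi(x)/u(x)$. Then
\begin{equation}\label{pot}
\sum_{x}\omega(x,z)\varphi(x)\leq3u(z)\varphi(z).
\end{equation}
Suppose that $\omega(x,z)\geq1$. Then \eqref{pot} gives $\varphi(x)\leq3D\varphi(z)$. The equation for $\psi(x)$ gives $\psi(z)\leq3D\psi(x)$, and so $\varphi(z)\leq6D^{2}\varphi(x)$.

Partition $X$ according to the residue of $\lfloor\log\varphi(x)\rfloor$ modulo $\lceil\log(6D^{2})\rceil+1$. If $x$ and $z$ lie in the same set $Q$ and $\omega(x,z)\geq1$, then $\lfloor\log\varphi(x)\rfloor=\lfloor\log\varphi(z)\rfloor$, and so $\varphi(x)>\varphi(z)/2$. By \eqref{pot}, every $z\in Q$ satisfies
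\[
\sum_{x\in Q}\left(\omega(x,z)+\omega(z,x)\right)\leq6u(z)+u(z)=7u(z).
\]
Following Lov\'asz \cite{Lov}, divide $Q$ into seven classes so that the sum of $\omega$ over ordered pairs in a common class is as small as possible. Moving $z$ to another class cannot decrease this sum. So the class $Q'$ of $z$ satisfies $\sum_{x\in Q'}\omega(x,z)\leq u(z)$. The left side is an integer, and hence
\begin{equation}\label{holes}
\sum_{x\in Q'}\omega(x,z)\leq\tau(z)\qquad\text{for every }z\in Q' .
\end{equation}

We have obtained $O(\log(2D))$ classes, and it remains to color one class $Q'$. For each $z\in Q'$, set aside $d(z)-D$ edges of the bundle $zy(z)$. Now every $z\in Q'$ has degree $D$. By \eqref{holes}, the vertex $y(z)$ has degree at most $(D-\tau(z))+\tau(z)=D$. Every other vertex of $Y$ meets only side edges, so its degree is at most $D$ as well. We color these edges with $1,\ldots,D$ by F1, and give the edges set aside at $z$ the colors $D+1,\ldots,d(z)$. The coloring is proper, because the vertices $y(z)$ are distinct.
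\end{proof}

\begin{theorem}\label{multi}
There is a constant $C$ such that every bipartite multigraph $G$ with at least one edge satisfies
\[
\ci(G,X)\leq C\Delta(G)\log^{2}(2\mu(G)).
\]
\end{theorem}
\begin{proof}
Let $\mu=\mu(G)$ and $K=K(1)$. By Theorem \ref{large}, the vertices of $X$ of degree at least $K\mu^{2}$ need at most $4\Delta(G)$ colors. The smaller positive degrees are covered by $O(\log(2\mu))$ sets $[D,\lfloor1.05D\rfloor]$ with $D\leq K\mu^{2}$. By Lemma \ref{scale}, the vertices whose degrees lie in one such set need $O(\Delta(G)\log(2\mu))$ colors. Now apply \eqref{add}.
\end{proof}

\section{Problems}

For graphs, Theorem \ref{linear} determines the order of growth. The constant in our proof is very large, because of the vertices of $X$ of small degree. Theorem \ref{large} suggests that its true value may be $2$.

\begin{problem}
Is $\ci(G,X)\leq(2+o(1))\Delta(G)$ for all bipartite graphs $G$?
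\end{problem}

For multigraphs, we have not closed the logarithmic gap between Corollary \ref{lower} and Theorem \ref{multi}.

\begin{problem}
Is $\ci(G,X)=O(\Delta(G)\log(2\mu(G)))$ for all bipartite multigraphs $G$?
\end{problem}

\begin{thebibliography}{99}

\bibitem{AS} N. Alon, J.H. Spencer, The Probabilistic Method, 4th ed., Wiley, 2016.

\bibitem{AK} A.S. Asratian, R.R. Kamalian, Interval colorings of edges of a multigraph, Appl. Math. 5 (1987) 25--34 (in Russian); English translation, arXiv:1401.8079.

\bibitem{Ax} M. Axenovich, A. Gir\~ao, L. Hollom, J. Portier, E. Powierski, M. Savery, Y. Tamitegama, L. Versteegen, A note on interval colourings of graphs, arXiv:2303.04782, 2023.

\bibitem{BF} J. Beck, T. Fiala, ``Integer-making'' theorems, Discrete Appl. Math. 3 (1981) 1--8.

\bibitem{Cas} C.J. Casselgren, A note on one-sided interval edge colorings of bipartite graphs, arXiv:2106.13985, 2021.

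\bibitem{CT} C.J. Casselgren, B. Toft, One-sided interval edge-colorings of bipartite graphs, Discrete Math. 339 (2016) 2628--2639.

\bibitem{FS} U. Feige, C. Scheideler, Improved bounds for acyclic job shop scheduling, Combinatorica 22 (2002) 361--399.

\bibitem{Kam} R.R. Kamalian, On one-sided interval edge colorings of biregular bipartite graphs, Algebra Discrete Math. 19 (2015) 193--199.

\bibitem{LMR} F.T. Leighton, B.M. Maggs, S.B. Rao, Packet routing and job-shop scheduling in $O(\text{congestion}+\text{dilation})$ steps, Combinatorica 14 (1994) 167--186.

\bibitem{Lov} L. Lov\'asz, On decomposition of graphs, Studia Sci. Math. Hungar. 1 (1966) 237--238.

\bibitem{PK} P.A. Petrosyan, H.H. Khachatrian, Interval non-edge-colorable bipartite graphs and multigraphs, J. Graph Theory 76 (2014) 200--216; arXiv:1301.3811.

\bibitem{Sev} S.V. Sevast'janov, Interval colorability of the edges of a bipartite graph, Metody Diskret. Analiza 50 (1990) 61--72 (in Russian).

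\bibitem{dW} D. de Werra, Equitable colorations of graphs, Rev. Fran\c{c}aise Informat. Recherche Op\'erationnelle 5 (1971) 3--8.

\end{thebibliography}

\end{document}
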